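# Modular categories with at most three self-dual simple objects

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hong and Rowell classified the fusion rules of pseudo-unitary non-self-dual modular categories of rank at most 5. Such categories have at most three self-dual simple objects. We keep only this last condition, and drop both pseudo-unitarity and the bound on the rank. If the dimensions do not all lie in ℚ(√2), the category is the product of an odd-dimensional category with a category of type Fibonacci, PSU(2)₅ or SU(3)₄/ℤ₃. We also show that, for any fixed number of self-dual simple objects, only finitely many fields of dimensions occur. The main tool is a local integrality theorem for the modular representation. No machine computation is used.

## 1. Introduction

All categories are over ℂ, and no unitarity is assumed. For a modular category $\mathcal C$, let $s(\mathcal C)$ be the number of self-dual simple objects. Let $K(\mathcal C)$ be the field generated by the dimensions of the simple objects. We call $\mathcal C$ *integral* if $K(\mathcal C)=\mathbb Q$. The categories with $s=1$ are exactly the *odd-dimensional* ones, that is, the integral ones of odd global dimension [HR, CP].

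### Previous results

Hong and Rowell [HR] proved that a pseudo-unitary non-self-dual modular category of rank at most 5 is pointed or has the fusion rules of $SU(3)_4/\mathbb Z_3$. Later work raised the bound on the rank.

- Rank 5 was completed in [BNRW2], and rank 6 was treated in [Cr, NRWW].
- Ng, Rowell and Wen [NRW1] gave a computer classification of modular data through rank 11, and partly in rank 12.
- Integral modular data are classified through rank 13 [ABPP]. Odd-dimensional modular categories of rank less than 17 are pointed [CP].
- The Anyon Atlas [A1] reaches rank 22 numerically, without a certificate of completeness. An incomplete search reaches rank 42 [A2].

In unbounded rank there are results for categories whose entire set of simple objects forms one or two Galois orbits [NWZ, PSYZ].

### New results

Our hypotheses bound neither the rank nor the number of Galois orbits.

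**Theorem A.** *Let $\mathcal C$ be a non-integral modular category of any rank.*

1. *If $s(\mathcal C)=2$, then $\mathcal C\simeq\mathcal D\boxtimes\mathcal E$, where $\mathcal D$ has the Fibonacci fusion rules.*
2. *If $s(\mathcal C)=3$ and $K(\mathcal C)\ne\mathbb Q(\sqrt2)$, then $\mathcal C\simeq\mathcal D\boxtimes\mathcal E$, where $\mathcal D$ has the fusion rules of $PSU(2)_5$ (rank 3) or of $SU(3)_4/\mathbb Z_3$ (rank 5).*

*In both cases $\mathcal D$ and $\mathcal E$ are modular, and $\mathcal E$ is odd-dimensional. Conversely, every such product satisfies the corresponding hypotheses.*

**Corollary.**

- (a) *If $s=2$ and the rank is divisible by 4, then $\mathcal C$ is integral. If $s=3$ and the rank is prime to 15, then all dimensions lie in $\mathbb Z[\sqrt2]$.*
- (b) *In Theorem A, $\mathcal E$ is pointed whenever the rank of $\mathcal C$ is less than 34, 51 or 85, for the three types of $\mathcal D$ respectively.*
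- (c) *A non-integral non-self-dual modular category of rank at most 5 has the fusion rules of $SU(3)_4/\mathbb Z_3$.*

Part (c), together with the elementary Egyptian-fraction argument of [HR] for the integral case, recovers the Hong–Rowell theorem.

Hong and Rowell also proved that $s=1$ implies $K=\mathbb Q$. We extend this to every $s$.

**Theorem B.** *If an odd prime $p$ ramifies in $K(\mathcal C)$, then $p$ divides the order of the twist of some self-dual simple object, and*
$$p\le 2s(\mathcal C)+1.$$
*For each $s$, only finitely many fields occur as $K(\mathcal C)$ with $s(\mathcal C)=s$.*

The bound is attained by $PSU(2)_{p-2}$ for every $p\geq5$. Galois symmetry alone gives the familiar bound $p\le 2\operatorname{rank}(\mathcal C)+1$.

Both theorems rest on the following property of the modular representation $\rho$ of $SL_2(\hat{\mathbb Z})=\prod_pSL_2(\mathbb Z_p)$.

**Theorem C.** *For every prime $p$ and every $g\in SL_2(\mathbb Z_p)$, the entries of $\rho(g)$ in the basis of simple objects are integral at all primes not above $p$.*

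To my knowledge Theorems A, B and C are new.

**What is not covered.** We do not classify integral categories. We also leave open the case $s=3$, $K=\mathbb Q(\sqrt2)$ beyond rank 5. This is a real exception to Theorem A(2), since it contains the Ising categories and $SU(3)_5/\mathbb Z_3$.

## 2. Preliminaries

Let $X_i$ $(i\in I)$ be the simple objects, with $X_0=1$, duals $X_{i^*}$, dimensions $d_i$ and twists $\theta_i$. Put
$$J=\{j\in I:j^*=j\},\qquad s=|J|,\qquad K=K(\mathcal C),\qquad D^2=\sum_i d_i^2 .$$
Let $N$ be the least common multiple of the orders of the $\theta_i$. Let $R$ be the Grothendieck ring, with the inner product $(\ ,\ )$ for which the $X_i$ are orthonormal. We identify $R\otimes\mathbb C$ with $\mathbb C^I$, and write $e_i$ for $X_i$ viewed as a column vector.

For $c\in\hat{\mathbb Z}$ and $a\in\hat{\mathbb Z}^\times$, put
$$\mathfrak s=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\quad \mathfrak t^c=\begin{pmatrix}1&c\\0&1\end{pmatrix},\quad u_c=\mathfrak s^{-1}\mathfrak t^c\mathfrak s=\begin{pmatrix}1&0\\-c&1\end{pmatrix},\quad h_a=\begin{pmatrix}a&0\\0&a^{-1}\end{pmatrix}.$$
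Let $\sigma_a\in\operatorname{Gal}(\mathbb Q^{ab}/\mathbb Q)$ raise roots of unity to the power $a$. We use four known facts.

**(M1) Verlinde formula** [BK, EGNO]. The normalized matrix $S$ is symmetric and unitary. The entries $S_{0i}=d_i/D$ are real and nonzero, $\overline{S_{im}}=S_{i^*m}$, and $S^2=C$ is the permutation matrix of duality. The characters of $R$ are $\chi_m(X_i)=S_{im}/S_{0m}$ for $m\in I$. Thus $(Sz)_m=S_{0m}\chi_m(z)$. We write $\Delta(z)=\operatorname{diag}(\chi_m(z))$.

**(M2) Congruence property and Galois symmetry** [NS; DLN, Theorem II]. There is a root of unity $t_0$ such that, with $t_i=t_0\theta_i$ and $T=\operatorname{diag}(t_i)$, the assignment $\mathfrak s\mapsto S$, $\mathfrak t\mapsto T$ defines a continuous representation $\rho$ of $SL_2(\hat{\mathbb Z})$ over $\mathbb Q^{ab}$ with finite image. The matrix $G_a=\rho(h_a)$ is a signed permutation matrix, and $\sigma_a(S)=G_aS$. Writing $(G_a)_{i,\,a\cdot i}=\epsilon_a(i)=\pm1$ defines an action of $\hat{\mathbb Z}^\times$ on $I$. This action commutes with duality, and
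$$\sigma_a(S_{im})=\epsilon_a(i)S_{a\cdot i,m},\qquad t_{a\cdot i}=t_i^{a^2}.$$

**(M3) Cauchy theorem** [BNRW1]. The integer $N$ and the norm of $D^2$ have the same prime divisors.

**(M4) Indicators** [NS, §2, Cor. 5.6, Prop. 6.1]; see also [BJT], and [NRW2] for $n=2$ in these conventions. For $n\ge1$, the generalized Frobenius–Schur indicator
$$\sum_{j,l}S_{0j}\overline{S_{kl}}\,(X_jX_l,X_i)\,\theta_j^n\theta_l^{-n}$$
is the trace of an operator on $\operatorname{Hom}(X_k,X_i^{\otimes n})$ whose $n$-th power is the scalar $\theta_k$. For $n=2$ and $k=0$ it is the usual indicator $\nu_i$ [Ba]. This equals $\pm1$ for $i\in J$ and $0$ otherwise, and $\nu_0=1$.

Put $U_c=\rho(u_c)=S^{-1}T^cS$, a symmetric unitary matrix. Substitute the Verlinde formula in (M4) and take complex conjugates. This shows that
$$(U_n\Delta(X_i)U_n^{-1})_{k0}\ \text{ is a sum of }(X_i^n,X_k)\text{ terms, each an }n\text{-th root of }\theta_k^{-1}.\tag{1}$$

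### Galois orbits

By (M2), $\sigma_a\chi_m=\chi_{a\cdot m}$, and
$$\sigma_a\chi_m(X_i)=\epsilon_a(i)\epsilon_a(0)\,\frac{\chi_m(X_{a\cdot i})}{\chi_m(X_{a\cdot0})}.\tag{2}$$
So $K$ is the fixed field of the stabilizer $H$ of $0$. The orbit of $0$ lies in $J$ and has $[K:\mathbb Q]$ elements. Hence $K$ is a real abelian field of degree at most $s$.

The algebraic integers $\chi_m(X_{a\cdot0})=\pm\sigma_a(S_{0m})/S_{0m}$ have norm $\pm1$. They are therefore units, and $X_{a\cdot 0}$ is a unit of $R$.

We often use that a root of unity fixed by every $\sigma_a^2$ has order dividing 24.

### Local factors

Let $\Gamma_p=SL_2(\mathbb Z_p)\subset SL_2(\hat{\mathbb Z})$, and let $1_p\in\hat{\mathbb Z}$ be the identity element of the factor $\mathbb Z_p$. For a root of unity $\zeta$, the power $\zeta^{1_p}$ is its $p$-part.

The group $\Gamma_p$ is topologically generated by $\mathfrak t^{1_p}$ and its $\Gamma_p$-conjugate $u_{1_p}$. The inertia group at $p$ is $\mathbb Z_p^\times\subset\hat{\mathbb Z}^\times$. In particular:
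$$\text{if }p\nmid N,\text{ then }\rho(\Gamma_p)\text{ consists of scalars and }p\text{ is unramified in }K.\tag{3}$$

Call $g\in\Gamma_p$ *generic* if its lower left entry is a unit of $\mathbb Z_p$. Such an element can be written in $\Gamma_p$ as $\mathfrak t^ch_a\mathfrak s\mathfrak t^{c'}$. The components of $u_2$ at odd primes are generic, so
$$u_2=g\,\mathfrak t^ch_a\mathfrak s\,\mathfrak t^{c'}\quad\text{for some }g\in\Gamma_2,\ c,c'\in\hat{\mathbb Z},\ a\in\hat{\mathbb Z}^\times.\tag{4}$$

Finally, put $\omega_c=U_ce_0\in R\otimes\mathbb C$. By (M1),
$$\chi_m(\omega_c)=t_m^c .$$
Thus $\Delta(\omega_c)=T^c$ and $\omega_c^n=\omega_{nc}$, and $U_c$ is multiplication by $\omega_c$. Since $C$ commutes with $U_c$, we also have $C\omega_c=\omega_c$.

## 3. Proof of Theorem C

Let $\ell\ne p$ be a prime. Let $v$ be a valuation of $\overline{\mathbb Q}$ above $\ell$, with valuation ring $\mathcal O$ and maximal ideal $\mathfrak m$. The valuation of a vector means the least valuation of its entries.

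Define the linear map
$$\Psi(z)=U_\ell\,\Delta(z)\,U_\ell^{-1}e_0 ,$$
which plays the role of an Adams operation. Let $z=\sum z_iX_i\in R\otimes\mathcal O$. All $\ell$-th roots of $\theta_k^{-1}$ are congruent modulo $\mathfrak m$. So (1) and the commutativity of $R$ give
$$\Psi(z)_k^{\,\ell}\equiv\theta_k^{-1}\sum_iz_i^\ell\,(X_i^\ell,X_k)\equiv\theta_k^{-1}(z^\ell)_k\pmod{\mathfrak m}.\tag{5}$$

The matrices $T^c$ are diagonal with roots of unity on the diagonal, and the $G_a$ are signed permutations. Hence $v(\rho(g)e_0)$ has the same value $\mu$ for all generic $g\in\Gamma_p$.

Put $\omega=\omega_{1_p}$. Then
$$\omega=\rho(u_{1_p})e_0,\qquad \omega^\ell=\rho(u_{\ell\cdot1_p})e_0,\qquad \Psi(\omega)=\rho(u_\ell\mathfrak t^{1_p}u_\ell^{-1})e_0 .$$
These three group elements lie in $\Gamma_p$ and have lower left entries $-1$, $-\ell$ and $-\ell^2$. So all three vectors have valuation $\mu$.

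Suppose $\mu<0$. Choose $\pi$ with $v(\pi)=-\mu$, and put $z=\pi\omega$. Then
$$v(z)=v(\Psi(z))=0,\qquad v(z^\ell)=(1-\ell)\mu>0 .$$
This contradicts (5).

Hence $\omega\in R\otimes\mathcal O$, and its multiplication matrix $U_{1_p}$ has entries in $\mathcal O$. So does $T^{1_p}$. These two matrices generate the finite group $\rho(\Gamma_p)$. ∎

*Remark.* For the Drinfeld double of a finite group $G$ and $c=1-1_\ell$, the entry $(U_c)_{00}$ is the proportion of $\ell$-elements in $G$. So Theorem C contains Frobenius's theorem that the order of a Sylow $\ell$-subgroup divides the number of $\ell$-elements.

## 4. Reduction modulo 2, and proof of Theorem B

This section applies the Brauer construction of modular representation theory to the duality involution. From now on $v$ is an arbitrary valuation above 2, with ring $\mathcal O$, maximal ideal $\mathfrak m$ and residue field $\mathbb F$.

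For a matrix $M$ over $\mathcal O$ commuting with $C$, let $M^J$ be its $J\times J$ block reduced modulo $\mathfrak m$. Then
$$(MM')^J=M^JM'^J,$$
because for $i,j\in J$ the terms $k$ and $k^*$ of $\sum_kM_{ik}M'_{kj}$ are equal. By Theorem C, for each odd $p$ the map $g\mapsto\rho(g)^J$ is a representation of $\Gamma_p$ on $\mathbb F^s$.

**Proof of Theorem B.** Let $p$ be odd, and suppose that $p$ divides the order of no $\theta_j$ with $j\in J$. Then $(T^{1_p})^J$ is scalar, so $\rho(g)^J$ is scalar for all $g\in\Gamma_p$. Taking $g=h_a$ gives $a\cdot0=0$ for all $a\in\mathbb Z_p^\times$. Thus $p$ is unramified in $K$.

Therefore, if $p$ ramifies, it divides the order of some $\theta_j=t_j/t_0$ with $j\in J$. It then divides the order of some $t_i$ with $i\in J$. The numbers $t_{a\cdot i}=t_i^{a^2}$ take at least $(p-1)/2$ values, so $s\ge(p-1)/2$.

Both the degree of $K$ and its ramified primes are now bounded in terms of $s$. Finiteness follows from Hermite's theorem. ∎

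We also need a ring version of this reduction. Put
$$A=\{z\in R:z^*=z\}\,/\,\{z+z^*:z\in R\}.$$
This is an $\mathbb F_2$-algebra with basis $X_j$ $(j\in J)$. Its structure constants are the fusion coefficients modulo 2.

For $m\in J$ we have $\chi_m(X_i)=\chi_m(X_{i^*})$. So $\chi_m$ induces a homomorphism $\phi_m:A\to\mathbb F$. The orthogonality relations reduce to
$$\sum_{j\in J}\phi_m(X_j)\phi_{m'}(X_j)=\delta_{mm'}\,S_{0m}^{-2}\bmod\mathfrak m\qquad(m,m'\in J).\tag{6}$$

**Lemma 1.** *If $m,m'\in J$ and $\phi_m=\phi_{m'}$, then $\theta_m/\theta_{m'}$ has order a power of 2.*

*Proof.* Let $p$ be odd. The vector $\omega=\omega_{1_p}$ is fixed by $C$, and has entries in $\mathcal O$ by Theorem C. Hence
$$t_m^{1_p}=\chi_m(\omega)\equiv\sum_{j\in J}(\omega)_j\,\chi_m(X_j)\pmod{\mathfrak m},$$
and likewise for $m'$. So $t_m^{1_p}\equiv t_{m'}^{1_p}$. Roots of unity of odd order that are congruent modulo $\mathfrak m$ are equal. ∎

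## 5. The indicator element

Put $\kappa=\sum_{j\in J}\nu_jX_j$ and $Q=U_2$. Choose square roots $r_i$ of the $t_i$, taking $r_i=r_j$ whenever $t_i=t_j$. Define
$$P_{im}=r_ir_mQ_{im},\qquad w_m=P_{0m}/S_{0m}.$$
Up to conventions, the unitary matrix $P$ is that of Pradisi, Sagnotti and Stanev [PSS]. Part (b) of the next lemma is the Klein bottle identity familiar from that setting.

**Lemma 2.**

- (a) *$\sigma_a(P_{im})=\epsilon_a(i)\,(r_i^{a^2}/r_{a\cdot i})\,P_{a\cdot i,m}$, where $r_i^{a^2}/r_{a\cdot i}=\pm1$. In particular $P_{jm}$ is real for $j\in J$.*
- (b) *$w_m^2=\chi_m(\kappa)$. In particular $w_m$ is an algebraic integer.*
- (c) *If $r_0^{a^2-1}=1$ for all $a\in H$, then every $w_m$ lies in $K$.*

*Proof.* (a) By (M2), $\sigma_a(Q)=S^{-1}G_a^{-1}T^{2a}G_aS=U_{2/a}$. Matrix multiplication gives
$$u_{2/a}=\mathfrak t^{a(a-1)/2}\,h_a\,u_2\,\mathfrak t^{(1-a)/2}.$$
Hence $\sigma_a(Q_{im})=r_i^{a^2-a}\epsilon_a(i)\,Q_{a\cdot i,m}\,r_m^{1-a}$, which is the stated formula. For reality take $a=-1$, for which $G_a=C$.

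(b) By (M4), $\nu_i=(Q\Delta(X_i)Q^{-1})_{00}=\sum_m S_{im}|Q_{0m}|^2/S_{0m}$. Inverting $S$ gives $|Q_{0m}|^2=S_{0m}^2\chi_m(\kappa)$. By (a), $|Q_{0m}|^2=P_{0m}^2$.

(c) For $a\in H$, part (a) gives $\sigma_a(w_m)=r_0^{a^2-1}w_m$. ∎

**Lemma 3.** *Suppose the odd parts of the $\theta_j$ $(j\in J)$ are pairwise distinct. Then there is a self-dual simple object $W$ with $W^2=\sum_{j\in J}X_j$.*

*Proof.* By Lemma 1, the $s$ homomorphisms $\phi_m$ are distinct, hence linearly independent. So the matrix $(\phi_m(X_j))_{m,j\in J}$ is invertible. Then (6) shows that $D^2=S_{00}^{-2}\notin\mathfrak m$. This holds for every $v$ above 2, so $N$ is odd by (M3).

By (3) and (4), there is an $a$ with
$$|Q_{m0}|=|(G_aS)_{m0}|=|\sigma_a(S_{0m})|=|S_{a\cdot0,m}|\quad\text{for all }m.$$
Lemma 2(b) now gives $\kappa=W^2$ with $W=X_{a\cdot0}$. The coefficients of $W^2$ are nonnegative, so $\nu_j=1$ for all $j\in J$. ∎

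As far as I know, the expression of indicators as fusion coefficients for odd $N$ goes back to Coste and Gannon [CG] and to Bantay. The new point in Lemma 3 is that $N$ is forced to be odd.

**Lemma 4.** $\big(\prod_{j\in J}t_j\big)^{12}=1$.

*Proof.* Let $\Pi$ be the product of the $t_i$, taking one $i$ from each pair $\{i,i^*\}$ with $i\ne i^*$. The Galois action permutes these pairs, so $\Pi^{a^2}=\Pi$ for all $a$. Hence $\Pi^{24}=1$. Also $\det T=\Pi^2\prod_{j\in J}t_j$. Finally $(\det T)^{12}=1$, because the abelianization of $SL_2(\mathbb Z)$ has order 12. ∎

**Lemma 5.** *Let $w$ be an algebraic integer of $\mathbb Q(\sqrt n)$, where $n\in\{2,3,6\}$. If $w^2-1$ is a unit, then $w\in\{0,\pm\sqrt2\}$.*

*Proof.* Write $w=k+l\sqrt n$ with $k,l\in\mathbb Z$. Both $w+1$ and $w-1$ are units, and their norms differ by $4k$. So $k=0$ and $1-nl^2=\pm1$. ∎

## 6. Two self-dual simple objects

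**Proposition 6.** *If $J=\{0,x\}$ and $K\ne\mathbb Q$, then $X=X_x$ satisfies $X^2=1+X$.*

*Proof.* The field $K$ is real quadratic, and $J$ is the orbit of $0$. If an odd prime ramifies in $K$, then $\theta_x$ has nontrivial odd part by Theorem B. Lemma 3 then gives $X^2=1+X$.

Otherwise $K=\mathbb Q(\sqrt2)$ and $H=\{a\equiv\pm1\bmod 8\}$. We show that this is impossible.

Since $t_0^{a^2}=t_0$ for all $a\in H$, we have $t_0^{48}=1$. Taking $a\equiv5\bmod48$ gives $t_x=t_0^{25}$. By Lemma 4, $t_0^{312}=1$, so $t_0^{24}=1$. Every $a\in H$ satisfies $a^2\equiv1\bmod 48$, so Lemma 2(c) gives $w_m\in K$ for all $m$.

Now $w_m^2-1=\nu_x\chi_m(X)$ is a unit. By Lemma 5, $w_m\in\{0,\pm\sqrt2\}$. Fix $a\notin H$. Lemma 2(a) gives
$$-w_m=\sigma_a(w_m)=\delta\,P_{xm}/S_{xm},$$
with a sign $\delta$ independent of $m$.

If $w_m=0$, then $P_{0m}=P_{xm}=0$. If $w_m\ne0$, then $\nu_x\chi_m(X)=1$, that is, $S_{xm}=\nu_xS_{0m}$. In both cases $P_{xm}=-\delta\nu_xP_{0m}$. So two rows of the unitary matrix $P$ are proportional, a contradiction. ∎

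## 7. Three self-dual simple objects: the cubic case

**Proposition 7.** *If $s=3$ and $[K:\mathbb Q]=3$, then the self-dual simple objects generate a fusion subcategory with the fusion rules of $PSU(2)_5$ or of $SU(3)_4/\mathbb Z_3$.*

*Proof.* An abelian cubic field is unramified at 2, so some odd prime ramifies in $K$. By Theorem B, the odd parts of the $t_j$ $(j\in J)$ are not all equal. A group of order 3 permutes them transitively, so they are pairwise distinct. By Lemma 3 we may name the self-dual simple objects $1$, $X=X_x$ and $Y=X_y$ so that
$$X^2=1+X+Y.\tag{7}$$

Choose $a$ acting as $x\mapsto0\mapsto y\mapsto x$. Apply $\sigma_a\chi_m$ to (7), use (2), and multiply by $\chi_m(Y)^2$. The signs in (2) do not depend on $m$, so we obtain an identity in $R$:
$$Y^2=1+\delta XY+\delta'Y,\qquad\delta,\delta'\in\{\pm1\}.\tag{8}$$

By (7) and Frobenius reciprocity, $XY=X+cY+Z$. Here $c=(Y^2,X)\ge0$, and $Z=Z^*$ is a sum of non-self-dual simple objects. Comparing coefficients of $X$ in (8) gives $c=\delta$, so $c=\delta=1$. Thus
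$$XY=X+Y+Z,\qquad Y^2=1+X+(1+\delta')Y+Z.$$
The equality $(XY,XY)=(X^2,Y^2)$ now gives $(Z,Z)=1+\delta'$.

If $\delta'=-1$, then $Z=0$, and $1,X,Y$ have the fusion rules of $PSU(2)_5$.

Suppose $\delta'=1$. Then $Z=V+V^*$ with $V$ simple and not self-dual. We compute
$$XZ=X^2Y-X^2-XY=Y^2-1-X=2Y+Z.$$
The objects $XV$ and $XV^*$ are dual to each other, so $XV=Y+V'$ with $V'\in\{V,V^*\}$. Hence the fusion subcategory generated by $X$ has exactly the simple objects $1,X,Y,V,V^*$. In either case $XV'=Y+V$, so
$$YV=(X^2-X-1)V=X+Y+(V')^*.$$

Let $\xi=\operatorname{FPdim}X$. Then $\operatorname{FPdim}Y=\xi^2-\xi-1\ge1$, so $\xi\geq2$. Equation (8) becomes
$$(\xi+1)(\xi^3-4\xi^2+3\xi+1)=0.$$
The Frobenius–Perron dimensions of $X$, $Y$, $V$ and $VV^*$ are therefore $2.802$, $4.049$, $2.247$ and $5.049$, to three decimals.

If $V'=V$, reciprocity gives $VV^*=1+X+kZ$ with $k$ an integer. These dimensions rule that out. So $V'=V^*$. Reciprocity and the dimensions then give
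$$XV=Y+V^*,\qquad YV=X+Y+V,\qquad VV^*=1+Y,\qquad V^2=X+V^*.$$
These are the fusion rules of $SU(3)_4/\mathbb Z_3$ in [HR, §3], with $(X_1,X_2,X_3,X_4)=(Y,X,V,V^*)$. ∎

## 8. Three self-dual simple objects: the quadratic case

**Proposition 8.** *If $s=3$ and $[K:\mathbb Q]=2$, then $K=\mathbb Q(\sqrt2)$.*

*Proof.* Write $J=\{0,x,b\}$, where $\{0,x\}$ is the orbit of $0$ and $b$ is Galois-fixed. Put $X=X_x$, $B=X_b$ and $\nu=\nu_x$.

**Step 1: only 2 and 3 can ramify.** By reciprocity, multiplication in $A$ has the form
$$X^2=1+c_1X+c_2B,\qquad XB=c_2X+c_3B,\qquad B^2=1+c_3X+c_4B,$$
with $c_i\in\mathbb F_2$. Multiplication by $X$ has determinant $c_3$. Since $X$ is a unit, $c_3=1$. Multiplication by $X+1$ then has determinant $c_2$.

If $c_2=1$, the characteristic polynomial of $X$ is a cubic with no root in $\mathbb F_2$, so it is irreducible. This is impossible, because its root $\phi_0(X)$ is the residue of a quadratic integer. So $c_2=0$. Comparing coefficients of $1$ in $X^2B^2=(XB)^2$ gives $c_1=0$.

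Thus $X^2=1$ in $A$, and each $\phi_m$ sends $X$ to $1$ and $B$ to $0$ or $1$. By (2), $\chi_x(B)=\pm d_b/d_x$, where $d_x$ is a unit. Hence $\phi_x=\phi_0$. By Lemma 1, $\theta_x$ has order a power of 2.

It follows that the odd part of $t_0$ is fixed by every $\sigma_a^2$, so its order divides 3. Also $t_b^{24}=1$, since $b$ is Galois-fixed. By Theorem B, no prime $p\ge5$ ramifies in $K$.

For the rest of the proof suppose that $K=\mathbb Q(\sqrt3)$ or $\mathbb Q(\sqrt6)$. We derive a contradiction.

**Step 2: $\Gamma_2$ preserves the line $\mathbb Ce_b$.** This step is modelled on the theory of characters of defect zero.

By Theorem B, 3 divides the order of $\theta_b$. So $\phi_b\ne\phi_0$ by Lemma 1. By (6) and Step 1, the residue of $S_{0m}^{-2}$ is $\phi_m(B)^2$ for $m\in J$.

The prime 2 ramifies in $K$. So $N$ is even by (3), and $K$ has only one prime above 2. By (M3), $D^2\in\mathfrak m$. Hence $\phi_0(B)=0$, and therefore $\phi_b(B)=1$. So $S_{0b}$ is a unit at every prime above 2. The vector $Se_b=(S_{0b}\chi_b(X_m))_m$ is thus integral at those primes.

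Write $\mathfrak s=\mathfrak s_2\mathfrak s'$ with $\mathfrak s_2\in\Gamma_2$ and $\mathfrak s'\in\prod_{p\ne2}\Gamma_p$. Consider
$$z=\rho(\mathfrak s_2)e_b=\rho(\mathfrak s')^{-1}Se_b .$$
By Theorem C, the first expression is integral at odd primes and the second is integral at primes above 2. So the entries of $z$ are cyclotomic integers. The vector $z$ and all its Galois conjugates have length 1. By Kronecker's theorem, $z=\zeta e_k$ for some $k$ and some root of unity $\zeta$.

We have $Cz=z$, so $k\in J$. Since $\mathfrak s_2$ normalizes the group of all $h_a$, we also have $G_az=\pm z$ for all $a$. So $k$ is Galois-fixed, and $k=b$.

The elements $\mathfrak s_2$ and $\mathfrak t^{1_2}$ generate $\Gamma_2$ topologically. Therefore $\Gamma_2$ acts on $e_b$ by a character $\lambda$.

**Step 3: the $\lambda$-eigenspace.** Put
$$L=\{z\in\mathbb C^I:\rho(g)z=\lambda(g)z\text{ for all }g\in\Gamma_2\},\qquad \Omega=\{m\in I:\theta_m\text{ has odd order}\}.$$
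The space $L$ is stable under $SL_2(\hat{\mathbb Z})$, so $Se_b\in L$. Since $S_{0b}\ne0$, we get
$$t_0^{1_2}=\lambda(\mathfrak t^{1_2})=\lambda(u_{1_2}).$$
As $\mathfrak t^{1_2}$ and $u_{1_2}$ generate $\Gamma_2$ topologically, it follows that
$$z\in L\iff z\text{ and }Sz\text{ are both supported on }\Omega.\tag{9}$$

A character of $\Gamma_2$ has order dividing 12. Together with Step 1, this gives $t_0^{12}=1$. Hence $t_x=t_0$, and Lemma 2(c) gives $w_m\in K$ for all $m$.

Let $m\notin\Omega$. Then $\chi_m(B)=0$ by (9), so $w_m^2-1=\nu\chi_m(X)$ is a unit. Since $\sqrt2\notin K$, Lemma 5 gives
$$w_m=0\quad\text{and}\quad 1+\nu\chi_m(X)=0\qquad(m\notin\Omega).\tag{10}$$
By (9) and (10), the vector $f=e_0+\nu e_x$ lies in $L$.

**Step 4: $\chi_m(X)=\pm1$ for all $m$.** Let $\iota\in\hat{\mathbb Z}^\times$ have component $-1$ at 2 and component $1$ at odd primes. The automorphism $\sigma_\iota$ negates $\sqrt3$ and $\sqrt6$, so $\iota$ interchanges $0$ and $x$.

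By (10), $Q^{-1}e_0$ is supported on $\Omega$. So $e_0$ is an eigenvector of $QT^{-1_2}Q^{-1}$. In $\Gamma_2$ we have
$$u_2\,\mathfrak t^{-1_2}\,u_2^{-1}=\begin{pmatrix}-1&-1\\4&3\end{pmatrix}=h_\iota\,u_{4\cdot1_2}\,\mathfrak t^{1_2}.$$
Therefore $\omega_{4\cdot1_2}$ is a root of unity times $X$. The character values of $\omega_{4\cdot 1_2}$ are roots of unity, and those of $X$ are real. So $\chi_m(X)=\pm1$.

**Step 5: the contradiction.** Fix $m$, and put
$$\alpha=S_{0m},\qquad\alpha'=\nu S_{xm},\qquad\beta=\nu_bS_{bm}.$$
The involution $G_\iota$ interchanges the lines $\mathbb Ce_0$ and $\mathbb Ce_x$. It acts on $f$ and $e_b$ by the same sign $\lambda(h_\iota)$. Since $\sigma_\iota(S)=G_\iota S=SG_\iota$, the automorphism $\sigma_\iota$ sends $(\alpha,\alpha',\beta)$ to $\lambda(h_\iota)(\alpha',\alpha,\beta)$. Lemma 2 now gives
$$P_{0m}^2=\alpha(\alpha+\alpha'+\beta),\qquad P_{xm}^2=\alpha'(\alpha+\alpha'+\beta).\tag{11}$$

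The vector $f$ is an eigenvector of $T$. It spans an eigenspace of $G_\iota$ on the plane $\mathbb Ce_0+\mathbb Ce_x$. Every $G_a$ preserves this plane and commutes with $G_\iota$, so $f$ is an eigenvector of every $G_a$.

Apply (4) to $f$, using $h_a\mathfrak s=\mathfrak sh_a^{-1}$ and $f\in L$. We obtain $|(Qf)_m|=|(Sf)_m|$. Since $r_x=r_0$, this says
$$|P_{0m}+\nu P_{xm}|=|\alpha+\alpha'|.\tag{12}$$

If $\alpha+\alpha'+\beta=0$, then $P_{0m}=P_{xm}=0$. Otherwise (11) shows that $\alpha$ and $\alpha'$ have the same sign, so $\alpha=\alpha'$ by Step 4. Then $P_{xm}=\pm P_{0m}$ by (11), and (12) forces $\nu P_{xm}=P_{0m}$.

Thus $P_{xm}=\nu P_{0m}$ for every $m$. This contradicts the unitarity of $P$. ∎

## 9. Proofs of Theorem A and the Corollary

**Proof of Theorem A.** We have $1<[K:\mathbb Q]\le s$. By Propositions 6, 7 and 8, $\mathcal C$ has a fusion subcategory $\mathcal D$ that contains all self-dual simple objects and has one of the stated fusion rules.

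The Müger center of $\mathcal D$ is symmetric, so its objects have integer Frobenius–Perron dimensions [EGNO, §9.9]. The unit is the only simple object of $\mathcal D$ with this property. Hence $\mathcal D$ is modular.

By Müger's factorization theorem [Mü], $\mathcal C\simeq\mathcal D\boxtimes\mathcal E$, where the centralizer $\mathcal E$ of $\mathcal D$ is modular. Since $s(\mathcal C)=s(\mathcal D)s(\mathcal E)$, we get $s(\mathcal E)=1$. So $\mathcal E$ is odd-dimensional.

Conversely, such a product has $s=s(\mathcal D)$ and $K=K(\mathcal D)$. This field is $\mathbb Q(\sqrt5)$ or $\mathbb Q(\cos\frac{2\pi}7)$. ∎

**Proof of the Corollary.** Part (a) holds because $\mathcal D$ has rank 2, 3 or 5 and $\mathcal E$ has odd rank. In (b), $\mathcal E$ has rank less than 17, so it is pointed by [CP].

For (c), we have $2\le s\le3$ and $s\equiv\operatorname{rank}(\mathcal C)\pmod 2$. Rank 4 is excluded by (a), so the rank is 5 and $s=3$. By Theorem A it remains to exclude $K=\mathbb Q(\sqrt2)$.

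In that case label the simple objects $0,x,b,k,k^*$, with $x$ and $b$ as in §8. Let $\sigma$ be the nontrivial automorphism of $K$, and put $n_j=d_j\sigma(d_j)\in\mathbb Z\setminus\{0\}$.

For $j\in\{b,k\}$ the set $\{j,j^*\}$ is Galois-stable. So the unit $\eta_j=\chi_j(X_x)$ is rational, and equals $\pm1$. The symmetry of $S$ gives
$$\sigma(d_j)=\chi_x(X_j)=\eta_jd_j/d_x,\qquad n_j=\eta_jd_j^2/d_x .$$
Applying $\sigma$ twice gives $n_x=1$. The orthogonality of $\chi_0$ and $\chi_x$ now reads
$$2+n_b+2n_k=0.$$
So $n_b$ and $n_k$ have opposite signs, and $\eta_b=-\eta_k$. Then $\sigma$ negates $d_b/d_k$, so $d_b/d_k=q\sqrt2$ with $q\in\mathbb Q^\times$.

Taking norms gives $n_b=-2q^2n_k$. Hence $n_k(n_k+1)=(qn_k)^2$. A product of two consecutive integers is never a nonzero square, so this case does not occur. ∎
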